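\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bsig}{\bm{\sigma}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact ground states of spin-1 bosons in asymmetric double wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ spin-1 bosons in a tilted double well, with on-site
repulsion $U$ and spin-dependent coupling $U'$. For weak tunneling we
give the diagram of ground-state regimes for every $N$, with the
position and shape of each fidelity dip in closed form. We then show
that at the antiferromagnetic coupling $U'=U$ the model is solved by a
nested Bethe ansatz, for any particle number, tunneling amplitude and
tilt. We prove that the solution is complete: every energy level
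follows from two polynomial equations. We also identify the roots that
describe the ground state.
\end{abstract}

\maketitle

\section{Introduction}

Optical traps confine Bose gases without fixing the atomic spin
\cite{Stamper}, and double wells can now be loaded with a controlled
number of atoms \cite{Cheinet,Murmann}. When such a double well is
tilted, atoms cross the barrier in discrete steps \cite{Averin}. For
spin-1 atoms this staircase is coupled to the magnetic state of the two
wells.

The standard description is a two-site Bose-Hubbard model with a
spin-dependent interaction. Wagner, Bruder and Demler \cite{Wagner}
studied its staircases for a few atoms. They noted that the steps can be
located in the atomic limit, and that for odd $N$ and antiferromagnetic
coupling they do not move with $U'$. Carvalho, Foerster and Gusm\~ao
\cite{CFG} combined exact diagonalization with the ground-state fidelity
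to map the regimes for $N=2$ and $3$, with further examples for $N=4$
and $5$. For general $N$, the uniqueness and total spin of the ground
state follow from a theorem of Katsura and Tasaki \cite{KT}.

Exact solutions are known for several related models. The spinless
double well is solved by the Bethe ansatz \cite{Enolskii,LinksHibberd}.
So are multi-species versions whose interaction depends only on the
total imbalance \cite{Links}, and spinless chains with one-way hopping
\cite{BC,Zheng}. The continuum spin-1 gas is integrable when its density
and spin couplings are equal \cite{KS,Cao}; see Ref.~\cite{Koper} for
recent matrix extensions. To our knowledge, no exact solution has been
given for the antiferromagnetic spin-1 double well.

Here we extend the maps of Ref.~\cite{CFG} to every $N$, and then go
beyond weak tunneling. Our main result is a complete Bethe-ansatz
solution on the line $U'=U$, for all $N$, tunneling amplitudes and
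tilts. It rests on the fact that a double well is a two-site ring with
one-way hopping. The two-body scattering matrix of this ring turns out
to be that of Ref.~\cite{Cao}, with energies in place of momenta.

Section~\ref{sec:model} sets up the model, and Sec.~\ref{sec:weak} treats
weak tunneling. The exact solution is stated and proved in
Sec.~\ref{sec:exact}. Section~\ref{sec:concl} contains our conclusions.

\section{Model and wave-function representation}\label{sec:model}

The Hamiltonian is \cite{Wagner,CFG}
\begin{align}
H={}&\epsilon(n_L-n_R)-t\sum_{m}(a^\dagger_{Lm}a_{Rm}+\mathrm{h.c.})
\nonumber\\
&+\tfrac12\sum_{i=L,R}\left[U n_i(n_i-1)+U'(\bS_i^2-2n_i)\right],
\label{H}
\end{align}
with $m=0,\pm1$. We take $U>0$, $t>0$ and a fixed particle number
$N\ge2$. The total spin $\bS=\bS_L+\bS_R$ is conserved. We follow the
occupation $\langle n_L\rangle$, the correlation
$C=\langle\bS_L\cdot\bS_R\rangle$, and the fidelity
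$\mathcal F=|\langle\epsilon-\delta|\epsilon+\delta\rangle|$ between
ground states with the same $S^z$ at two tilts.

For $U'\ne0$ the ground state is a single spin multiplet \cite{KT}. It
has $S=N$ if $U'<0$. If $U'>0$, it has $S=0$ for even $N$ and $S=1$ for
odd $N$. The sector $S=N$ is the spinless double well with coupling
$U+U'$, so for $U'<0$ the known solution
\cite{Enolskii,LinksHibberd} gives the ground state at any $t$. The
case left open is $U'>0$.

We will also use first quantization. Let $V=\mathbb C^3$, let $\bs_j$ be
the spin of particle $j$, and let $P_{ij}$ exchange two spins, with
$P_j\equiv P_{j,j+1}$. A state is a list $\psi_0,\dots,\psi_N$ of vectors
in $V^{\otimes N}$. Here $\psi_n$ is the amplitude for particles
$1,\dots,n$ to be in $L$ and the others in $R$, and it is symmetric
within each of these two groups. Such lists form a space $\mathcal H_N$
of dimension $\binom{N+5}{5}$.

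Two atoms in the same well have pair spin $2$ or $0$, with interaction
energy $U+U'$ or $U-2U'$. Let $g_{ij}$ take these values, and vanish for
pair spin $1$. Then $P_{ij}g_{ij}=g_{ij}$, and
\begin{equation}
g_{ij}=U(1+\bs_i\cdot\bs_j)\qquad\text{for } U'=U. \label{g}
\end{equation}
Let $\Gamma$ be the cyclic shift that moves the first spin to the last
position. The Hamiltonian acts as
\begin{align}
(H\psi)_n={}&\Big[\epsilon(2n-N)+\sum_{i<j\le n}g_{ij}
+\sum_{n<i<j}g_{ij}\Big]\psi_n\nonumber\\
&-t\sum_{j\le n}P_j\cdots P_{n-1}\psi_{n-1}\nonumber\\
&-t\sum_{j>n}P_j\cdots P_{N-1}\Gamma\psi_{n+1}. \label{Hfirst}
\end{align}

\section{Weak tunneling}\label{sec:weak}

\subsection{Regimes in the $(\epsilon,U')$ plane for any $N$}

\begin{table*}
\caption{Ground-state regimes for $t\to0$. A step connects the plateaus
$n_L=n$ and $n_L=n+q$ at the tilt $\epsilon_0$, with coupling $\Delta$.
The last column gives the spin correlation on plateau $n$. In the last
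row, $\Delta_n$ denotes the coupling of the fourth or fifth row.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcllc}
Regime & $n$ & $q$ & $\epsilon_0$ & $\Delta$ & $C$\\ \hline
$-U<U'<0$ & any & 1 & $\frac12(U+U')(N-1-2n)$
 & $t\sqrt{(n+1)(N-n)}$ & $n(N-n)$\\
$U'>0$, $N$ odd & even & 1 & $\frac12U(N-1-2n)$
 & $\frac t3\sqrt{(n+3)(N-n+2)}$ & 0\\
 & odd & 1 & $\frac12U(N-1-2n)$
 & $\frac t3\sqrt{(n+1)(N-n)}$ & 0\\
$0<U'<U/2$, $N$ even & even & 1 & $\frac12U(N-1-2n)-U'$
 & $t\sqrt{(n+3)(N-n)/3}$ & 0\\
 & odd & 1 & $\frac12U(N-1-2n)+U'$
 & $t\sqrt{(n+1)(N-n+2)/3}$ & $-2$\\
$U'<-U$ & 0 & $N$ & $0$
 & $Nt^N/[(N-1)!\,|U+U'|^{N-1}]$ & 0\\
$U'>U/2$, $N$ even & even & 2 & $\frac12U(N-2-2n)$
 & $\Delta_n\Delta_{n+1}/(2U'-U)$ & 0
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} lists the regimes. To derive it, set $t=0$ and work in
the spin sector of the ground state, at fixed $S^z$. Up to a constant,
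the lowest energy with $n_L=n$ is
\begin{equation}
E_n=2\epsilon n+
\begin{cases}
(U+U')(n-N/2)^2, & U'<0,\\
U(n-N/2)^2+U'\nu_n, & U'>0,
\end{cases}
\end{equation}
where $\nu_n$ is the number of wells with odd occupation. Indeed,
$n_i+S_i$ must be even, so for $U'>0$ the lowest state has $S_i=0$ in an
even well and $S_i=1$ in an odd one. This state $|n\rangle$ is unique,
and $2C=S(S+1)-\langle\bS_L^2+\bS_R^2\rangle$ gives the last column.

All $N+1$ plateaus appear when $E_n$ is strictly convex in $n$, and the
steps are then at $E_n=E_{n+1}$. For $U'<-U$ the sequence is concave,
and only $n=0$ and $n=N$ survive. For odd $N$ we have $\nu_n=1$, so a
positive $U'$ moves no step. For even $N$, $\nu_n$ alternates between
$0$ and $2$, and the odd plateaus close at $U'=U/2$. The thresholds found
for few particles in Ref.~\cite{CFG} therefore hold for all $N$, the
upper one for even $N$ only. The value $U/2$ is also familiar from the
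atomic limit of the lattice model \cite{Tsuchiya}.

For $U'<0$ the hopping elements are those of spinless bosons. For $U'>0$
we use Cartesian spin components. In the singlet of $n$ atoms in one
well, isotropy gives
$\langle a^\dagger_\alpha a_\beta\rangle=n\delta_{\alpha\beta}/3$. Hence
$a_\alpha^\dagger$ and $a_\alpha$ produce spin-1 states with amplitudes
$\sqrt{(n+3)/3}$ and $\sqrt{n/3}$. The hopping element between
$|n\rangle$ and $|n+1\rangle$ is $-t$ times one such factor for each
well. For even $N$ there is an extra $\sqrt3$, from coupling two triplets
to a singlet. This gives $\Delta$ for $q=1$. For $q>1$ the shortest
hopping path is unique, and $\Delta$ is the product of its $q$ elements
divided by its $q-1$ excitation energies.

\subsection{Fidelity and occupation across a step}

Fix $N$, and take $U'$ inside one of the regimes. Each step has a center
$\epsilon_*=\epsilon_0+O(t^2)$. Define
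$\vartheta(\epsilon)=\arctan[q(\epsilon-\epsilon_*)/\Delta]$. Then, as
$t\to0$,
\begin{align}
\langle n_L\rangle&=n+\tfrac12q\,[1-\sin\vartheta(\epsilon)]+o(1),
\label{occ}\\
\mathcal F&=\cos\tfrac12[\vartheta(\epsilon+\delta)
-\vartheta(\epsilon-\delta)]+o(1). \label{fid}
\end{align}
The convergence is uniform on any bounded closed interval of tilts that
contains no other step.

To see this, note that near $\epsilon_0$ the states $|n\rangle$ and
$|n+q\rangle$ are separated from the rest of the sector by a gap. A
unitary transformation $1+O(t)$ then reduces $H$ to a $2\times2$ matrix
that is analytic in $t$ and $\epsilon$ \cite{Kato}. Its diagonal elements
differ by $2q(\epsilon-\epsilon_*)[1+O(t^2)]$. Its off-diagonal element
is $-\Delta$ times a factor that tends to $1$ as $t\to0$ and
$\epsilon\to\epsilon_0$. The lower eigenvector gives
Eqs.~(\ref{occ}) and (\ref{fid}). Away from $\epsilon_0$ the ground
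state tends to a plateau state, as these formulas require.

Each step thus produces one dip, at the bottom of which
$\mathcal F\simeq[1+(q\delta/\Delta)^2]^{-1/2}$. There are $N$ dips,
$N/2$ dips or a single dip, according to the regime.

\section{Exact solution at arbitrary tunneling}\label{sec:exact}

From now on $U'=U$. Let $p(u)=u^2-\epsilon^2$. Our main result has three
parts, valid for any $N$.

(i) \emph{For all $t$ and $\epsilon$, and every eigenvalue $E$ of $H$
with total spin $S$, there are polynomials
$Q(u)=\prod_{j=1}^N(u-k_j)$,
$Y(u)=\prod_{\alpha=1}^{N-S}(u-\mu_\alpha)$ and $T(u)$ such that
$E=\sum_jk_j$ and}
\begin{gather}
p(u)T(u-U)+t^2T(u+U)=\tau(u)Q(u), \label{A}\\
T(u)Y(u)=Q(u+U)Y(u-U)\nonumber\\
\hspace{8em}+\,Q(u-U)Y(u+U), \label{B}
\end{gather}
\emph{where}
\begin{align}
\tau(u)={}&2(u^2-NUu-UE+t^2-\epsilon^2)\nonumber\\
&+U^2[N(N-3)+S(S+1)]. \label{tau}
\end{align}

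(ii) \emph{Outside an algebraic curve in the $(t,\epsilon)$ plane, the
multiplets of spin $S$ are labeled by distinct polynomials $Q$, each with
simple roots. Their wave functions are sums over permutations,}
\begin{equation}
\psi_n=(-t)^n\sum_\pi A_\pi\prod_{j>n}(k_{\pi(j)}-\epsilon),
\label{psi}
\end{equation}
\emph{with amplitudes $A_\pi\in V^{\otimes N}$ related by
Eq.~(\ref{exch}).}

(iii) \emph{Conversely, take a solution of Eqs.~(\ref{A}) and (\ref{B})
with $k_i-k_j\notin\{0,\pm U,\pm2U\}$ for $i\ne j$ and $T(k_j-U)\ne0$.
Let $A_{\rm id}\ne0$ be an eigenvector of the spin transfer matrix
(\ref{transfer}), at $\theta=0$, with eigenvalue $T(u)$. Then
Eq.~(\ref{psi}) is a nonzero eigenstate of $H$ with energy $\sum_jk_j$.}

To obtain the usual form of the Bethe equations, evaluate Eq.~(\ref{A})
at $k_j$, and Eq.~(\ref{B}) at $k_j\pm U$ and at $\mu_\alpha$. If
$Y(k_j)\neq0$ and no factor below vanishes, the result is
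\begin{align}
\frac{k_j^2-\epsilon^2}{t^2}&=\prod_{i\ne j}
\frac{k_j-k_i+2U}{k_j-k_i-2U}
\prod_\alpha\frac{k_j-\mu_\alpha-U}{k_j-\mu_\alpha+U},\nonumber\\
\prod_j\frac{\mu_\alpha-k_j+U}{\mu_\alpha-k_j-U}
&=\prod_{\beta\ne\alpha}
\frac{\mu_\alpha-\mu_\beta+U}{\mu_\alpha-\mu_\beta-U}. \label{BAE}
\end{align}
The polynomial form has the advantage of covering singular root
configurations as well.

\subsection{Two-particle system}

As a check, take $N=2$ and $S=0$. The three leading orders of
Eq.~(\ref{B}) give $T=2Q-4U^2$. With $d=k_1-k_2$, Eq.~(\ref{A}) yields
$p(k_1)(d+U)=t^2(d-U)$ and $p(k_2)(d-U)=t^2(d+U)$. Eliminating $d\ne0$,
we find
\begin{equation}
E[(E+U)^2-4\epsilon^2]=4t^2(E+U).
\end{equation}
This is the characteristic equation of the singlet block of $H$, which is
tridiagonal with diagonal $(2\epsilon-U,0,-2\epsilon-U)$ and hopping
elements $-\sqrt2\,t$ \cite{Wagner}.

\subsection{An equivalent problem on polynomials}\label{sec:poly}

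For general $N$ we extend the wave function beyond the physical
configurations, in the spirit of Ref.~\cite{GS}. We also introduce an
auxiliary twist $\Omega_j=e^{i\theta s_j^z}$, which is set to $1$ at the
end. During the proof, $U,\epsilon,t,\theta$ may be complex.

Let $k_1,\dots,k_N$ be variables. For a polynomial $F$ in them, let
$F^{(j)}$ be $F$ with $k_j$ and $k_{j+1}$ exchanged, and put
\begin{equation*}
\partial_jF=\frac{F-F^{(j)}}{k_j-k_{j+1}},\qquad
F^+=F(k_2,\dots,k_N,k_1).
\end{equation*}
Let $\cW$ be the space of linear maps $f$ from polynomials to
$V^{\otimes N}$ such that, for all $F$ and all $j<N$,
\begin{align}
f(F)&=P_jf(F^{(j)})+g_{j,j+1}f(\partial_jF), \label{W}\\
f\big(p(k_N)F\big)&=t^2\,\Omega_N\Gamma f(F^+). \label{Pi}
\end{align}
These are the contact condition and the periodicity of the ring. The
physical configurations correspond to
$B_n=\prod_{j>n}(k_j-\epsilon)$. By Eq.~(\ref{W}), the list
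$\rho f=(f(B_0),\dots,f(B_N))$ belongs to $\mathcal H_N$.

\emph{The map $\rho$ is injective.} Equation~(\ref{W}) sorts the
exponents of a monomial into increasing order, up to terms of lower
degree. If the exponent of $k_N$ is then at least $2$, Eq.~(\ref{Pi})
lowers the degree. Otherwise the monomial equals some $B_n$, up to lower
terms. Fixing one such reduction, we obtain by induction
\begin{equation}
f(F)=\sum_nM_n(F)f(B_n). \label{red}
\end{equation}
The matrices $M_n(F)$ are polynomial in $U,\epsilon,t^2,e^{\pm i\theta}$,
and $M_n(B_m)=\delta_{nm}$.

Multiplication by a symmetric polynomial preserves $\cW$. We therefore
have commuting operators $\hat Q(u)$, defined by
\begin{equation}
(\hat Q(u)f)(F)=f\Big(F\prod_j(u-k_j)\Big).
\end{equation}

\emph{At $\theta=0$, multiplication by $\sum_jk_j$ is the Hamiltonian.}
If $G$ is symmetric in $k_j,\dots,k_l$, iterating Eq.~(\ref{W}) gives,
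for any constant $c$,
\begin{align}
f\big((k_j-c)G\big)={}&P_j\cdots P_{l-1}f\big((k_l-c)G\big)\nonumber\\
&+\sum_{i=j+1}^lg_{ji}f(G). \label{iter}
\end{align}
Take $G=B_n$. For $j\le n$, use $l=n$, $c=\epsilon$ and
$(k_n-\epsilon)B_n=B_{n-1}$. For $j>n$, use $l=N$, $c=-\epsilon$ and
$f((k_N+\epsilon)B_n)=t^2\Gamma f(B_{n+1})$, which follows from
Eq.~(\ref{Pi}). Summing over $j$ and setting $\psi_n=(-t)^nf(B_n)$
reproduces Eq.~(\ref{Hfirst}) term by term.

The substantial point, proved in Sec.~\ref{sec:complete}, is that $\rho$
is also onto.

\subsection{Plane waves and the spin chain}\label{sec:plane}

Now let the $k_j$ be distinct numbers, and consider
\begin{equation}
f(F)=\sum_\pi F(k_{\pi(1)},\dots,k_{\pi(N)})\,A_\pi. \label{plane}
\end{equation}
Let $\pi'$ be $\pi$ with its entries $j$ and $j+1$ exchanged, and let
$w=k_{\pi(j)}-k_{\pi(j+1)}$. Equation~(\ref{W}) is equivalent to
\begin{equation}
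(w-g_{j,j+1})A_\pi=(w+g_{j,j+1})P_jA_{\pi'}. \label{exch}
\end{equation}
Assume also that $k_i-k_j\ne\pm U,\pm2U$, and define
\begin{gather}
\cS_{ij}=\frac{k_i-k_j-g_{ij}}{k_i-k_j+g_{ij}},\qquad
\cL_j(u)=u-k_j+U\bsig\cdot\bs_j,\nonumber\\
\cT(u)=\tr_0\big[e^{i\theta\sigma^z/2}\cL_1(u)\cdots\cL_N(u)\big].
\label{transfer}
\end{gather}
Here $\bsig$ are Pauli matrices on an auxiliary spin $\frac12$, traced
out by $\tr_0$.

For pair spins $2,1,0$, the eigenvalues of $g_{ij}$ are $2U,0,-U$. Up to
a scalar factor, $\cS_{ij}$ is thus the rational spin-1 $R$ matrix, and
$\cT(u)$ is the commuting transfer matrix of the inhomogeneous
Takhtajan-Babujian chain \cite{ZF,KRS,Takh,Bab}. In our normalization,
the standard relations are $\cS_{ij}\cS_{ji}=1$ and
\begin{equation}
\cS_{12}\cS_{13}\cS_{23}=\cS_{23}\cS_{13}\cS_{12},\quad
\cS_{ij}\cL_i\cL_j=\cL_j\cL_i\cS_{ij}. \label{YB}
\end{equation}

We proceed as in Yang's nested ansatz \cite{Yang}. Write
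$A_\pi=P_\pi a_\pi$, where $P_\pi$ moves spin $\pi(j)$ to position $j$.
Equation~(\ref{exch}) becomes $a_{\pi'}=\cS_{\pi(j)\pi(j+1)}a_\pi$. By
Eq.~(\ref{YB}), this has a unique solution for each $a=a_{\rm id}$.

Equation~(\ref{Pi}) becomes
$p(k_{\pi(1)})a_{\pi^+}=t^2\Omega_{\pi(1)}a_\pi$, where
$\pi^+=(\pi(2),\dots,\pi(N),\pi(1))$. This condition depends only on
$j=\pi(1)$, because reordering the other particles commutes with
$\Omega_j$. It reads
\begin{gather}
p(k_j)\,a=t^2Z_j\,a, \label{Zeq}\\
Z_j=\cS_{j+1,j}\cdots\cS_{Nj}\,\Omega_j\,\cS_{1j}\cdots\cS_{j-1,j}.
\nonumber
\end{gather}
By Eq.~(\ref{YB}), the $Z_j$ commute with one another and with $\cT(u)$.

We need two further properties of the chain. The first is the fusion
identity
\begin{equation}
Z_j\,\cT(k_j-U)=-\cT(k_j+U). \label{fusion}
\end{equation}
Conjugation by $\cS_{1j}\cdots\cS_{j-1,j}$ reduces it to the case $j=1$.
There $\cL_1(k_1-U)=-3U\Pi$, where $\Pi=(1-\bsig\cdot\bs_1)/3$ projects
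the auxiliary spin and spin $1$ onto total spin $\frac12$. On the range
of $\Pi$, the operators $\bm\Sigma=\bsig+2\bs_1$ act as Pauli matrices.
We claim that
\begin{equation}
\cS_{i1}\cL_i(k_1-U)\Pi=(k_1+U-k_i+U\bm\Sigma\cdot\bs_i)\Pi.
\label{local}
\end{equation}
After multiplication by $k_1-k_i-g_{1i}$, the two sides differ by
\begin{equation*}
2Ug_{1i}\,[\bsig\cdot\mathbf J+2+\bs_1\cdot\bs_i]\,\Pi,\qquad
\mathbf J=\bs_1+\bs_i.
\end{equation*}
This vanishes in each channel. For $J=1$, $g_{1i}=0$. For $J=0$, the
bracket is $0+2-2$. For $J=2$, the three spins must add up to $\frac32$,
so the bracket is $-3+2+1$.

Now write
$\cL_2\cdots\cL_Ne^{i\theta\sigma^z/2}=b_0+\mathbf b\cdot\bsig$ at
$u=k_1+U$. Since $\Omega_1e^{i\theta\sigma^z/2}=e^{i\theta\Sigma^z/2}$,
Eq.~(\ref{local}) gives
\begin{equation*}
Z_1\cT(k_1-U)=-3U\tr_0[(b_0+\mathbf b\cdot\bm\Sigma)\Pi].
\end{equation*}
With $\tr_0\Pi=\frac23$ and $\tr_0(\bm\Sigma\Pi)=\frac23\bs_1$, this
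equals $-2U(b_0+\mathbf b\cdot\bs_1)=-\cT(k_1+U)$, as required.

The second property is due to Tarasov and Varchenko (Sec.~1 of
Ref.~\cite{TV}). For $k_i-k_j\notin\{0,\pm U,\pm2U\}$ and generic
$\theta$, the algebraic Bethe vectors form a basis of the sector $S^z=M$
of the chain. Each eigenvalue $T(u)$ of $\cT(u)$ then satisfies
\begin{align}
T(u)Y(u)={}&e^{i\theta/2}Q(u+U)Y(u-U)\nonumber\\
&+e^{-i\theta/2}Q(u-U)Y(u+U) \label{Btw}
\end{align}
for a polynomial $Y$ of degree $N-M$. The existence of a nonzero solution
of degree at most $N-M$ is the vanishing of the maximal minors of a
linear system. By continuity, it holds for every $\theta$.

Part (iii) now follows. Equations~(\ref{A}) and (\ref{fusion}) imply
Eq.~(\ref{Zeq}), so the nonzero map (\ref{plane}) lies in $\cW$.
Multiplication by $\sum_jk_j$ acts on it as a number. Its image
(\ref{psi}) is nonzero because $\rho$ is injective.

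\subsection{Completeness}\label{sec:complete}

We first count plane waves at weak interaction. Choose
$\epsilon$, $t\ne0$ and $\theta$ such that $1,e^{\pm i\theta}$ are
distinct, and the six numbers
\begin{equation}
\kappa_{m,\pm}=\pm\sqrt{\epsilon^2+t^2e^{im\theta}},\qquad m=0,\pm1,
\end{equation}
are distinct and nonzero. Distribute the $N$ particles among these six
values, and let $(m_j,\kappa_j)$ be the label of particle $j$. Put
$U=\eta^2$ and $k_j=\kappa_j+\eta\xi_j$, with the $\xi_j$ distinct within
each group.

The $Z_j$ are analytic at $\eta=0$. There they equal the $\Omega_j$,
whose joint spectrum is simple. So they have an analytic joint
eigenvector near $|m_1,\dots,m_N\rangle$. The diagonal elements of
$g_{ij}$ are $U(1+m_im_j)$, so the eigenvalues are
\begin{equation}
z_j=e^{im_j\theta}\Big[1+2\eta(1+m_j^2){\sum_i}'\frac1{\xi_j-\xi_i}
+O(\eta^2)\Big],
\end{equation}
where the sum runs over the other members of the group of $j$. After
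division by $2\kappa_j\eta$, the conditions $p(k_j)=t^2z_j$ become
\begin{equation}
\xi_j=\gamma_j{\sum_i}'\frac1{\xi_j-\xi_i}+O(\eta),\quad
\gamma_j=\frac{t^2e^{im_j\theta}(1+m_j^2)}{\kappa_j}.
\end{equation}

At $\eta=0$ these are solved by $\xi_j=\sqrt{\gamma_j}\,x_j$. Within each
group, the $x_j$ are the zeros of the Hermite polynomial whose degree is
the size of the group \cite{Szego}. The Jacobian is the identity plus a
graph Laplacian with positive weights $(x_i-x_j)^{-2}$, and is therefore
invertible. By the implicit function theorem, the solution persists for
small $\eta$ and for nearby $\epsilon,t,\theta$. For small $\eta\neq0$,
all differences $k_i-k_j$ are much larger than $|U|$, so
Sec.~\ref{sec:plane} applies.

There are $\binom{N+5}{5}$ ways to choose the group sizes. They give
different eigenvalues of $\hat Q(u)$, hence independent elements of
$\cW$. Thus, on a nonempty open set $\mathcal O$ of complex parameters,
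$\rho$ is bijective and plane waves form a basis of $\cW$.

We now pass to arbitrary parameters. Equation~(\ref{red}) defines a map
$f$ for any list in $\mathcal H_N$. The statement that all these maps obey
Eqs.~(\ref{W}) and (\ref{Pi}) is a set of polynomial identities in
$U,\epsilon,t^2,e^{\pm i\theta}$. They hold on $\mathcal O$, so they
hold everywhere. Hence \emph{$\rho$ is always bijective}, and $\hat Q(u)$
acts on $\mathcal H_N$ with polynomial dependence on the parameters.

Next, regard $\cT(u)$ as a matrix-valued polynomial in the variables
$k_j$. Define $(\hat T(u)f)(F)=f(\cT(u)F)$, where constant matrices are
taken out of $f$ to the left. On $\mathcal O$, each vector $a$ is a
nondegenerate joint eigenvector of the $Z_j$. It is therefore an
eigenvector of $S^z$ and of $\cT(u)$, with some eigenvalue $T(u)$. By
Eq.~(\ref{YB}), the plane wave is an eigenvector of $\hat T(u)$ with the
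same eigenvalue. The following statements thus hold on $\mathcal O$.
\begin{enumerate}
\item[(a)] $\hat T(u)$ preserves $\cW$ and commutes with $\hat T(v)$ and
$\hat Q(v)$.
\item[(b)] The remainder of $p(u)\hat T(u-U)+t^2\hat T(u+U)$ on division
by the monic polynomial $\hat Q(u)$ is zero. This follows from
Eqs.~(\ref{Zeq}) and (\ref{fusion}).
\item[(c)] In the sector $S^z=M$, the minors associated with
Eq.~(\ref{Btw}) vanish when evaluated on the coefficients of $\hat Q$ and
$\hat T$.
\end{enumerate}
Each is a set of polynomial identities in
$U,\epsilon,t^2,e^{\pm i\theta/2}$, and so holds for all parameters.

Finally, set $\theta=0$, so that $\hat Q$ and $\hat T$ are rotation
invariant. The states with energy $E$ and $S^z=S$ in the spin-$S$ sector
form a space invariant under $\hat Q$ and $\hat T$. It contains a joint
eigenvector, with eigenvalues $Q(u)$ and $T(u)$, and the roots of $Q$ add
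up to $E$. Expanding Eq.~(\ref{transfer}) gives
\begin{equation}
T(u)=2Q(u)+U^2[S(S+1)-2N]u^{N-2}+\cdots. \label{Texp}
\end{equation}
Statement (b) gives Eq.~(\ref{A}), and its three leading coefficients
give Eq.~(\ref{tau}). Statement (c) gives Eq.~(\ref{B}) with a nonzero
$Y$ of degree $r\le N-S$. Comparing the coefficients of $u^{N+r-2}$ there
yields $(N-r)(N-r+1)=S(S+1)$, so $r=N-S$. This proves part (i).

\subsection{Roots of the ground state}

We now find the eigenvalues of $\hat Q(u)$ at $t=0$. Suppose that
$f(B_m)=0$ for all $m<n$. Then $f(B_mF)=0$ for all $F$ and all $m<n$. This
follows by induction on $m$ and on the degree of $F$. Indeed, after
sorting within the two groups of variables, a nonconstant monomial
contains $k_m$ or $k_N$. Up to lower terms, these can be replaced by
$k_m-\epsilon$, which produces $B_{m-1}$, or by $k_N+\epsilon$, which
gives zero by Eq.~(\ref{Pi}). Hence $\hat Q(u)$ is block triangular in
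$n$.

In the $n$th diagonal block we remove the factors $u-k_j$ one at a time,
using Eq.~(\ref{iter}) and starting from the last variable of each group.
For $j\le n$, this replaces $k_j$ by $\epsilon+h_j-h_{j+1}$, where
$h_j=\sum_{j\le i<l\le n}g_{il}$. The $h_j$ commute, since each is a
function of the total spin $S'$ of the $n'=n-j+1$ particles involved:
\begin{equation*}
h_j=U[\lambda_1(\lambda_1-1)+\lambda_2(\lambda_2-2)],\quad
\lambda_{1,2}=\tfrac12(n'\pm S').
\end{equation*}
In a symmetric state $n'+S'$ is even, so each added particle raises
either $\lambda_1$ or $\lambda_2$ by one. Whatever the order, the left
well contributes the roots
\begin{equation}
\begin{aligned}
&\epsilon+2lU, && 0\le l<\tfrac12(n_L+S_L),\\
&\epsilon+(2l-1)U, && 0\le l<\tfrac12(n_L-S_L).
\end{aligned}\label{strings}
\end{equation}
The right well contributes in the same way, with
$\epsilon\to-\epsilon$.

If $2\epsilon/U$ is not an integer, these $N$ roots are distinct and
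determine $n_L,S_L,S_R$. They therefore determine the multiplet of spin
$S$. By polynomial dependence, the eigenvalues $Q$ remain distinct, with
simple roots, outside an algebraic curve in the $(t,\epsilon)$ plane.
For such a $Q$, the eigenvector $f$ vanishes on the ideal generated by
the coefficients of $\prod_j(u-k_j)-Q(u)$. This ideal has codimension
$N!$, so it consists of the polynomials that vanish at the $N!$ orderings
of the roots. Thus $f$ has the form (\ref{plane}), which proves part
(ii).

The ground state is a nondegenerate multiplet for all $t>0$ \cite{KT}.
It therefore has a definite polynomial $Q$, whose coefficients are
analytic in $t>0$ and $\epsilon$. Its $Y$ has degree $N$ for even $N$ and
$N-1$ for odd $N$. As $t\to0$ on a plateau of Table~\ref{tab}, its roots
tend to Eq.~(\ref{strings}), with $S_i=0$ in even wells and $S_i=1$ in
odd wells. This singles out the ground-state branch.

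For even $N$, the limiting roots form two equally spaced strings,
\begin{align*}
&\epsilon-U,\ \epsilon,\ \dots,\ \epsilon+(n_L-2)U,\\
&{-\epsilon}-U,\ -\epsilon,\ \dots,\ -\epsilon+(n_R-2)U.
\end{align*}
At each fidelity dip a singlet pair crosses the barrier, and two roots
pass from the end of one string to the end of the other. At any $t$, the
staircase is given exactly by the Hellmann-Feynman relation
$\langle n_L-n_R\rangle=\partial_\epsilon\sum_jk_j$.

\subsection{Other couplings}

Equation~(\ref{exch}) holds for any $U'$, but the first relation in
Eq.~(\ref{YB}) does not. Expanded to second order at large $k_i-k_j$, it
requires $[g_{12},g_{13}+g_{23}]=0$. Let $K_{ij}$ be three times the
singlet projector, so that $g=\frac12(U+U')(1+P)-U'K$. Using
$K_{12}P_{13}=K_{12}K_{23}$ and its images under transposition and
relabeling, we find
\begin{equation}
[g_{12},g_{13}+g_{23}]=\tfrac12U'(U'-U)\,[K_{12},P_{13}+P_{23}].
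\end{equation}
The last commutator does not annihilate the Cartesian state
$|x,y,x\rangle$. The construction thus works only for $U'=0$ and $U'=U$,
as in the continuum \cite{Cao}.

\section{Conclusions}\label{sec:concl}

We have obtained the weak-tunneling ground-state diagram of spin-1 bosons
in a tilted double well for all particle numbers, together with the shape
of every fidelity dip. The diagrams found numerically in Ref.~\cite{CFG}
are its first cases.

At $U'=U$ we have solved the model at arbitrary tunneling and tilt. All
energy levels, including the antiferromagnetic ground state, are given by
Eqs.~(\ref{A}) and (\ref{B}). The proof of completeness uses no string
hypothesis and no numerical input. Together with the spinless solution,
which covers $U'<0$, this gives exact ground states for both signs of the
spin coupling.

Some questions remain open. For other positive values of $U'$, our
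results are limited to weak tunneling, and we have excluded only the
present ansatz, not every form of integrability. Equations~(\ref{A}) and
(\ref{B}) may also have singular solutions that correspond to no state,
and we have not classified these. Finally, the oscillator Lax matrices of
Ref.~\cite{FKT} should offer an algebraic route to the same commuting
family, which could give access to norms and to compact formulas for the
fidelity at finite tunneling.

\begin{thebibliography}{99}
\bibitem{Stamper} D. M. Stamper-Kurn \emph{et al.}, Phys. Rev. Lett.
\textbf{80}, 2027 (1998).
\bibitem{Cheinet} P. Cheinet \emph{et al.}, Phys. Rev. Lett.
\textbf{101}, 090404 (2008).
\bibitem{Murmann} S. Murmann \emph{et al.}, Phys. Rev. Lett.
\textbf{114}, 080402 (2015).
\bibitem{Averin} D. V. Averin, T. Bergeman, P. R. Hosur, and C. Bruder,
Phys. Rev. A \textbf{78}, 031601(R) (2008).
\bibitem{Wagner} A. Wagner, C. Bruder, and E. Demler, Phys. Rev. A
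\textbf{84}, 063636 (2011).
\bibitem{CFG} D. W. S. Carvalho, A. Foerster, and M. A. Gusm\~ao,
arXiv:1502.07570.
\bibitem{KT} H. Katsura and H. Tasaki, Phys. Rev. Lett. \textbf{110},
130405 (2013).
\bibitem{Enolskii} V. Z. Enol'skii, M. Salerno, N. A. Kostov, and
A. C. Scott, Phys. Scr. \textbf{43}, 229 (1991).
\bibitem{LinksHibberd} J. Links and K. E. Hibberd, SIGMA \textbf{2}, 095
(2006).
\bibitem{Links} J. Links, arXiv:1607.05796.
\bibitem{BC} A. Borodin and I. Corwin, Probab. Theory Relat. Fields
\textbf{158}, 225 (2014).
\bibitem{Zheng} M. Zheng, Y. Qiao, Y. Wang, J. Cao, and S. Chen,
arXiv:2305.00439.
\bibitem{KS} P. P. Kulish and E. K. Sklyanin, Phys. Lett. A \textbf{84},
349 (1981).
\bibitem{Cao} J. Cao, Y. Jiang, and Y. Wang, Europhys. Lett. \textbf{79},
30005 (2007).
\bibitem{Koper} H. K\"oper and T. Gasenzer, arXiv:2604.27885.
\bibitem{Tsuchiya} S. Tsuchiya, S. Kurihara, and T. Kimura, Phys. Rev. A
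\textbf{70}, 043628 (2004).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}
(Springer, Berlin, 1966), Chap.~II.
\bibitem{GS} E. Gutkin and B. Sutherland, Proc. Natl. Acad. Sci. USA
\textbf{76}, 6057 (1979).
\bibitem{ZF} A. B. Zamolodchikov and V. A. Fateev, Sov. J. Nucl. Phys.
\textbf{32}, 298 (1980).
\bibitem{KRS} P. P. Kulish, N. Yu. Reshetikhin, and E. K. Sklyanin,
Lett. Math. Phys. \textbf{5}, 393 (1981).
\bibitem{Takh} L. A. Takhtajan, Phys. Lett. A \textbf{87}, 479 (1982).
\bibitem{Bab} H. M. Babujian, Phys. Lett. A \textbf{90}, 479 (1982).
\bibitem{Yang} C. N. Yang, Phys. Rev. Lett. \textbf{19}, 1312 (1967).
\bibitem{TV} V. Tarasov and A. Varchenko, arXiv:q-alg/9504011.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials} (American
Mathematical Society, Providence, 1975), Sec.~6.7.
\bibitem{FKT} R. Frassek, I. Karpov, and A. Tsymbaliuk, arXiv:2112.12065.
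\end{thebibliography}

\end{document}
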